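# A short proof of the Bei–Pipoli theorems on $L^2$-harmonic forms and spinors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bei and Pipoli proved vanishing theorems for $L^2$-harmonic spinors and forms on complete stable minimal hypersurfaces. We derive both theorems from two elementary lemmas, proved here in full. The first needs no refined Kato inequality and shows that the harmonic sections are parallel. The second replaces their two pinching arguments by one, and improves their pinching constant for $3\le p\le m/2$.

## 1. Introduction

Throughout, $\Sigma^m\to M^{m+1}$ is a connected, complete, two-sided, stable minimal immersion. It has unit normal $\nu$, second fundamental form $A$ and principal curvatures $k_1,\dots,k_m$. Stability means that

$$\int_\Sigma qf^2\le\int_\Sigma|df|^2,\qquad q:=|A|^2+\mathrm{Ric}_M(\nu,\nu),\tag{1}$$

for all $f\in C_c^\infty(\Sigma)$. By approximation, (1) holds for compactly supported Lipschitz $f$.

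For $\alpha\subset\{1,\dots,m\}$ put $K_\alpha=\sum_{i\in\alpha}k_i$. Let $\mathcal H^p$ be the space of $L^2$-harmonic $p$-forms on $\Sigma$. The curvature operator $\mathcal R_M$ is normalized to be the identity on the unit sphere.

### Known results

Extending work of Palmer [P], Tanno [T] and Zhu, Bei and Pipoli proved the following [BP, Theorems 0.1 and 0.2].

**Spinors.** If $\mathrm{scal}_M\ge0$, then for any spin structure on $\Sigma$ the $L^2$-harmonic spinors have constant length. They form a space of dimension at most $2^{\lfloor m/2\rfloor}$, which is zero if $\Sigma$ has infinite volume.

**Forms.** Let $\Sigma$ be oriented, let $2\le p\le m/2$, and assume

$$K_\alpha^2\le|A|^2\quad\text{whenever }|\alpha|=p.\tag{2}$$

* **(F1)** Suppose $\mathcal R_M\ge\gamma$ and $p(m-p)\gamma+\mathrm{Ric}_M(\nu,\nu)\ge0$ for some $\gamma\in\mathbb R$. (This includes the case $\mathcal R_M\ge0$.) Then all forms in $\mathcal H^p$ have constant length. If also $A\not\equiv0$, or $\mathrm{Ric}_M(\nu,\nu)>0$ somewhere, then $\mathcal H^p=\mathcal H^{m-p}=0$.
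* **(F2)** If $m\ge6$ and $0<a\le\sec_M\le b\le\varepsilon_{m,p}\,a$, then $\mathcal H^p=\mathcal H^{m-p}=0$.
* **(F3)** If $m\ge6$, $p=2$ and $0<a\le\sec_M\le b\le c_m a$, then $\mathcal H^2=\mathcal H^{m-2}=0$.

Here, with $\mu=\lfloor(m+1)/2\rfloor$,

$$\varepsilon_{m,p}=\frac{p(m-p)(2\mu+1)+3m}{2p(m-p)(\mu-1)},\qquad c_m=\begin{cases}\frac{11m-16}{2(m-2)},&m\text{ even},\\[4pt]\frac{11m-18}{2(m-3)},&m\text{ odd}.\end{cases}$$

### What we prove

Put

$$\kappa_{m,p}=p(p-2)+\frac23\,p(p-1)\Big\lfloor\frac{m-p}2\Big\rfloor,\qquad C_{m,p}=1+\frac{p(m-p)+m}{\kappa_{m,p}}.$$

**Theorem 1.** *If $\mathrm{scal}_M\ge0$, then for any spin structure on $\Sigma$ every $L^2$-harmonic spinor is parallel. These spinors form a space of dimension at most $2^{\lfloor m/2\rfloor}$, which is zero if $\Sigma$ has infinite volume.*

**Theorem 2.** *Let $2\le p\le m/2$. Assume (2) and one of the following:*

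* *(i) $\mathcal R_M\ge\gamma$ and $p(m-p)\gamma+\mathrm{Ric}_M(\nu,\nu)\ge0$ for some $\gamma\in\mathbb R$;*
* *(ii) $0<a\le\sec_M\le b\le C_{m,p}\,a$.*

*Then every form in $\mathcal H^p$ is parallel, and $\mathcal H^p=0$ unless $A\equiv0$ and $\mathrm{Ric}_M(\nu,\nu)\equiv0$. In particular $\mathcal H^p=0$ in case (ii). If $\Sigma$ is oriented, the same holds for $\mathcal H^{m-p}$.*

Section 5 checks that $C_{m,2}=c_m$ and $C_{m,p}>\varepsilon_{m,p}$. So these theorems contain the statements of [BP] above at full strength. For fixed $p$ and $m\to\infty$, we have $\varepsilon_{m,p}\to1$, whereas $C_{m,p}\to1+\frac{3(p+1)}{p(p-1)}$.

### What is simpler

The analytic step of [BP] rests on the refined Kato inequality [CGH]. So does Vieira's earlier vanishing criterion for forms [V, Theorem 2.2]. For spinors the ordinary Kato inequality suffices, as in Stryker's computation [St, Lemma 3.2], because only half of the stability inequality is needed. For forms the hypotheses leave no such spare factor.

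Lemma 3 treats both cases at once. It shows first that the *direction* $s/|s|$ of a harmonic section is parallel. The Dirac equation then says directly that the length is constant. No Kato constant or absorption of error terms is needed.

The algebraic step of [BP] uses Savo's theorem on the Bochner operator of an immersion [Sa]. It then uses the Bourguignon–Karcher eigenvalue estimate [BK] for (F2), and a separate computation with Berger's inequality, following Zhu, for (F3). Here one estimate, Lemma 4, gives both (F2) and (F3).

We quote only textbook facts: the Gauss equation, the Lichnerowicz and Weitzenböck formulas, the existence of cutoff functions, and the normal form of a skew-symmetric matrix.

### Sources of the ideas

Combining stability with a Bochner formula, or with the traced Gauss equation, goes back to Schoen and Yau [SY1, SY2]; see also Bérard [Bd]. That equality in Kato's inequality is very restrictive for solutions of first-order elliptic equations is the observation underlying [CGH]. The last step of Lemma 3 is as in [V, Lemma 2.1].

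The two facts drawn from (5) below are those of Gallot–Meyer [GM] and Savo [Sa]. Lemma 4 applies Berger's argument for 2-forms [Be] to the 2-form slices of a $p$-form, a device used by Bochner and Yano [YB]. Weitzenböck estimates in all degrees under other pinching conditions appear in [LMP, Z]. We do not use them, and we do not claim that $C_{m,p}$ is optimal.

## 2. The analytic lemma, and spinors

Let $D$ be the Dirac operator of a Dirac bundle over $\Sigma$ [LM, II.5 and II.8]. The two examples we need are the spin Dirac operator and $d+d^*$. Inner products are real, with real parts taken in the Hermitian case. The operator $D$ is formally self-adjoint, and

$$D(fs)=fDs+df\cdot s,\qquad|\xi\cdot s|=|\xi||s|,\qquad D^2=\nabla^*\nabla+W,$$

where the dot is Clifford multiplication and $W$ is a bundle endomorphism.

**Lemma 3.** *Let $V$ be a continuous function with $\int Vf^2\le\int|df|^2$ for all compactly supported Lipschitz $f$. Let $s\not\equiv0$ be a smooth $L^2$ section with $D^2s=0$ and $\langle(W+V)s,s\rangle\ge0$ pointwise. Then $s$ is parallel, $\Sigma$ has finite volume, and $V\equiv0$.*

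*Proof.* Let $B_r$ be the ball of radius $r$ about a fixed point. By completeness there is $\varphi\in C_c^\infty(\Sigma)$ with $0\le\varphi\le1$, $\varphi=1$ on $B_r$ and $|d\varphi|\le1/r$. The product rule gives

$$|D(\varphi s)|^2=\langle Ds,D(\varphi^2s)\rangle+|d\varphi|^2|s|^2.$$

The first term on the right integrates to zero because $D^2s=0$. Hence

$$\int|D(\varphi s)|^2\le r^{-2}\|s\|_{L^2}^2.\tag{3}$$

Letting $r\to\infty$ shows that $Ds=0$.

On $\Omega=\{s\ne0\}$ write $s=|s|u$. The function $f=\varphi|s|$ is Lipschitz with compact support, and $df=0$ almost everywhere outside $\Omega$. Since $|u|=1$, we have $\langle\nabla u,u\rangle=0$, and so $|\nabla(\varphi s)|^2=|df|^2+f^2|\nabla u|^2$ on $\Omega$. Therefore

$$\begin{aligned}\int|D(\varphi s)|^2&=\int\big(|\nabla(\varphi s)|^2+\varphi^2\langle Ws,s\rangle\big)\\&\ge\int\big(|df|^2-Vf^2\big)+\int_\Omega f^2|\nabla u|^2\ \ge\ \int_{\Omega\cap B_r}|s|^2|\nabla u|^2.\end{aligned}$$

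By (3), letting $r\to\infty$ gives $\nabla u=0$ on $\Omega$. Thus $0=Ds=d|s|\cdot u$, so $d|s|=0$ on $\Omega$.

The smooth function $|s|^2$ also has zero differential at its zeros, so it is a positive constant. Hence $\Omega=\Sigma$, the section $s$ is parallel, and $\operatorname{vol}\Sigma<\infty$.

Finally, $Ws=D^2s-\nabla^*\nabla s=0$, so the pointwise hypothesis gives $V\ge0$. Then $\int_{B_r}V\le\int|d\varphi|^2\le r^{-2}\operatorname{vol}\Sigma$ for every $r$, which forces $V\equiv0$. ∎

**Proof of Theorem 1.** By (1), the function $V=q/2$ satisfies the integral hypothesis of Lemma 3. The Lichnerowicz formula gives $W=\mathrm{scal}_\Sigma/4$. The Gauss equation gives $\mathrm{scal}_\Sigma=\mathrm{scal}_M-2\mathrm{Ric}_M(\nu,\nu)-|A|^2$. Hence

$$W+V=\tfrac14\big(\mathrm{scal}_M+|A|^2\big)\ge0.$$

By Lemma 3, a nonzero $L^2$-harmonic spinor is parallel and forces finite volume. A parallel spinor is determined by its value at one point, and the spinor bundle has rank $2^{\lfloor m/2\rfloor}$. ∎

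## 3. The curvature term on forms

This section is linear algebra. Let $R$ be an algebraic curvature tensor on an $m$-dimensional Euclidean space with orthonormal basis $e_1,\dots,e_m$. Our sign convention is $R_{ijij}=\sec(e_i,e_j)$. The curvature operator of $R$ is the matrix $(R_{ijkl})_{i<j,\,k<l}$, and $\mathrm{Ric}_{ij}=\sum_kR_{ikjk}$.

Let $\iota_i$ be contraction with $e_i$, and let $\iota_i^*=e^i\wedge{}$ be its adjoint. Define

$$W(R)=-\sum_{i,j,k,l}R_{ijkl}\,\iota_i^*\iota_j\,\iota_k^*\iota_l.\tag{4}$$

This operator is linear in $R$ and independent of the basis. The Weitzenböck formula says that $W=W(R^\Sigma)$ for $D=d+d^*$.

Put $X_{ij}=\iota_i^*\iota_j-\iota_j^*\iota_i$, so that $X_{ij}^*=-X_{ij}$. Grouping the terms of (4) gives

$$W(R)=\sum_{i<j,\;k<l}R_{ijkl}\,X_{ij}^*X_{kl}.\tag{5}$$

The operator $X_{ij}^*X_{ij}$ fixes a basis form $e^\alpha$ if exactly one of $i,j$ lies in $\alpha$, and kills it otherwise. Two facts follow.

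**(a)** If the curvature operator is diagonal in the basis $e_i\wedge e_j$, with entries $d_{ij}=d_{ji}$, then
$$W(R)e^\alpha=\Big(\sum_{i\in\alpha,\;j\notin\alpha}d_{ij}\Big)e^\alpha.$$

**(b)** If the curvature operator is at least $\gamma$, then $W(R)\ge p(m-p)\gamma$ on $p$-forms. Indeed, let $I$ be the tensor of constant curvature one. Then $W(R-\gamma I)\ge0$ by (5), and $W(I)=p(m-p)$ by (a).

**Lemma 4.** *If the sectional curvatures of $R$ lie in $[a,b]$ and $2\le p\le m$, then on $p$-forms*

$$W(R)\ge p(m-p)a-\kappa_{m,p}(b-a).$$

*Proof.* **Step 1: Berger's inequality.** We recall the standard proof (cf. [Be, K]) that orthonormal $x,y,z,w$ satisfy

$$|R(x,y,z,w)|\le\tfrac23(b-a).\tag{6}$$

The numbers $T_1=R(x,y,z,w)$, $T_2=R(x,z,w,y)$ and $T_3=R(x,w,y,z)$ sum to zero by the Bianchi identity. Expanding gives

$$\sum_{s,t=\pm1}st\,R(x+sz,\,y+tw,\,x+sz,\,y+tw)=8(T_1-T_3).$$

The four values of $R$ on the left lie in $[4a,4b]$, so $|T_1-T_3|\le b-a$. Permuting $y,z,w$ cyclically gives $|T_1-T_2|\le b-a$. Since $3T_1=(T_1-T_2)+(T_1-T_3)$, this proves (6).

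**Step 2: reduction to 2-forms.** In (4), substitute $\iota_j\iota_k^*=\delta_{jk}-\iota_k^*\iota_j$. Antisymmetrize the quartic term in $i,k$, using the Bianchi identity $R_{ijkl}-R_{kjil}=R_{ikjl}$. This yields the classical expression

$$\langle W(R)\omega,\omega\rangle=\sum_{i,j}\mathrm{Ric}_{ij}\langle\iota_i\omega,\iota_j\omega\rangle-\frac12\sum_{i,j,k,l}R_{ijkl}\langle\iota_j\iota_i\omega,\iota_l\iota_k\omega\rangle.$$

For $J=\{j_1<\dots<j_{p-2}\}$, let $\omega_J$ be the 2-form $\omega(\cdot,\cdot,e_{j_1},\dots,e_{j_{p-2}})$. A set of size $p$ contains $\binom p2$ such sets $J$, and a set of size $p-1$ contains $p-1$ of them. Hence

$$\sum_J|\omega_J|^2=\binom p2|\omega|^2,\qquad\sum_JQ(\omega_J)=(p-1)\langle W(R)\omega,\omega\rangle,\tag{7}$$

where $Q$ is the basis-independent quadratic form

$$Q(\eta)=\sum_{i,j}\mathrm{Ric}_{ij}\langle\iota_i\eta,\iota_j\eta\rangle-\frac{p-1}2\sum_{i,j,k,l}R_{ijkl}\,\eta_{ij}\eta_{kl}.$$

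**Step 3: the estimate for one slice.** The kernel of $\eta=\omega_J$ contains the $p-2$ vectors $e_j$ with $j\in J$. So $\eta$ has a normal form

$$\eta=\sum_{i=1}^{\ell}\lambda_i\,x_i\wedge y_i,\qquad\ell=1+\Big\lfloor\frac{m-p}2\Big\rfloor,$$

with $x_1,y_1,\dots,x_\ell,y_\ell$ orthonormal and $|\eta|^2=\sum\lambda_i^2$. Then

$$Q(\eta)=\sum_i\lambda_i^2\big(\mathrm{Ric}(x_i,x_i)+\mathrm{Ric}(y_i,y_i)\big)-2(p-1)\sum_{i,j}\lambda_i\lambda_jR(x_i,y_i,x_j,y_j).$$

Put $\sigma_i=\sec(x_i,y_i)$. Each of the two Ricci curvatures is at least $(m-2)a+\sigma_i$. So the total coefficient of $\lambda_i^2$ is at least

$$2(m-2)a-2(p-2)\sigma_i\ \ge\ 2(m-p)a-2(p-2)(b-a).$$

For the terms with $i\ne j$, use (6) and $\sum_{i\ne j}|\lambda_i\lambda_j|\le(\ell-1)|\eta|^2$. We obtain

$$Q(\eta)\ge2\Big[(m-p)a-\Big(p-2+\tfrac23(p-1)(\ell-1)\Big)(b-a)\Big]|\eta|^2.$$

Summing over $J$ and using (7) proves the lemma. ∎

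## 4. Proof of Theorem 2

The Gauss equation reads $R^\Sigma=R^T+R^A$. Here $R^T$ is the restriction of the ambient curvature tensor to $T\Sigma$. The curvature operator of $R^A$ is diagonal in a principal frame, with entries $k_ik_j$. By (a) and minimality,

$$W(R^A)e^\alpha=K_\alpha\Big(\sum_{j\notin\alpha}k_j\Big)e^\alpha=-K_\alpha^2\,e^\alpha.$$

So (2) gives $W(R^A)+|A|^2\ge0$ on $p$-forms, and therefore

$$W+q\ \ge\ W(R^T)+\mathrm{Ric}_M(\nu,\nu).$$

In case (i), the right side is nonnegative by (b). In case (ii), $\mathrm{Ric}_M(\nu,\nu)\ge ma>0$, so by Lemma 4 the right side is at least

$$\big(p(m-p)+m\big)a-\kappa_{m,p}(b-a)=\kappa_{m,p}\,(C_{m,p}\,a-b)\ge0.$$

Lemma 3 with $V=q$ now shows that every form in $\mathcal H^p$ is parallel, and that $q\equiv0$ if $\mathcal H^p\ne0$.

In case (i) we also have $\mathrm{Ric}_M(\nu,\nu)\ge0$. This follows from the first inequality of (i) if $\gamma\ge0$, and from the second if $\gamma<0$. So in both cases $q\equiv0$ forces $A\equiv0$ and $\mathrm{Ric}_M(\nu,\nu)\equiv0$, which is impossible in case (ii).

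If $\Sigma$ is oriented, the Hodge star is a parallel isometry carrying $\mathcal H^p$ onto $\mathcal H^{m-p}$. ∎

## 5. Comparison of the constants

Case (i) of Theorem 2 contains (F1).

For $p=2$, the number $\kappa_{m,2}$ equals $\frac23(m-2)$ for even $m$ and $\frac23(m-3)$ for odd $m$. Hence $C_{m,2}=1+(3m-4)/\kappa_{m,2}=c_m$, and case (ii) contains (F3).

For (F2), rewrite the constant of Bei and Pipoli as

$$\varepsilon_{m,p}=1+\frac{p(m-p)+m}{\frac23\,p(m-p)(\mu-1)}.$$

For $2\le p\le m/2$ we have $p\le\mu$ and $3(p-2)<p(p-1)\le(m-p)(p-1)$. So both summands of $\kappa_{m,p}$ are at most $\frac13p(m-p)(p-1)$, the first strictly. Thus

$$\kappa_{m,p}<\tfrac23\,p(m-p)(p-1)\le\tfrac23\,p(m-p)(\mu-1).$$

This gives $C_{m,p}>\varepsilon_{m,p}$, so case (ii) contains (F2).

**Remark.** Minimality was used only in evaluating the Gauss equation. Suppose instead that (1) holds and the mean curvature is $H=\sum k_i$. The same proofs apply with $\mathrm{scal}_M+H^2$ in place of $\mathrm{scal}_M$, and with $|A|^2+K_\alpha(H-K_\alpha)\ge0$ in place of (2). This recovers the theorems of [BP, Section 4] on strongly stable hypersurfaces of constant mean curvature.
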